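\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\df{\operatorname{def}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Colourings and matchings below the factor threshold]{Colourings of Very Dense Random Graphs and\\ Matchings Below the Factor Threshold}
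\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A colouring of the very dense random graph $G(n,1-q)$ is a partition of $G(n,q)$ into cliques. Yan conjectured that when $q \gg n^{-2/r}$ is below the threshold for a $K_r$-factor, the fluctuations of the chromatic number are governed by the vertices that lie in no copy of $K_r$.

We prove this conjecture for every $r \ge 2$, as a central limit theorem with asymptotically exact variance. The limit theorem continues up to and through the threshold, apart from $r-2$ critical points at which the constant in the variance jumps. The main ingredient is an exact min--max formula for the matching number of a random $r$-uniform hypergraph, and for the largest $K_r$-matching in $G(n,q)$, which already holds at large constant average degree $d$. In particular, a largest matching misses only $(1+O(e^{-d/2}))e^{-d}n$ vertices. This extends the solution of Shamir's problem by Johansson, Kahn and Vu, and by Kahn, to hypergraphs with linearly many edges.
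\end{abstract}

\maketitle

\section{Introduction}

The question of how much the chromatic number of a random graph fluctuates has a long history. Bollob\'as~\cite{B} determined $\chi(G(n,p))$ asymptotically for constant $p$, and Shamir and Spencer~\cite{SS} showed that its typical deviation is $O(\sqrt n)$ for every $p$. Alon and Krivelevich~\cite{AK} proved that two values suffice when $p<n^{-1/2-\eps}$. In contrast, the work of Heckel~\cite{H} and of Heckel and Riordan~\cite{HR} shows that at $p=1/2$ the deviations reach $n^{1/2-o(1)}$ for infinitely many $n$.

Surya and Warnke~\cite{SW} found that the answer changes abruptly with the density when the graph is very dense. Write $\chi=\chi(G(n,1-q))$, and let $G\sim G(n,q)$ be the complementary graph, so that colour classes are cliques of $G$. Fix $r\ge2$, and set
\[
d=\binom{n-1}{r-1}q^{\binom r2},\qquad \lambda=ne^{-d}\qquad\text{and}\qquad \mu=\binom n{r+1}q^{\binom{r+1}2}.
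\]
Thus $d$ is the expected number of copies of $K_r$ at a vertex, $\lambda$ approximates the expected number of vertices in no copy of $K_r$, and $\mu$ is the expected number of copies of $K_{r+1}$. When $n^{-2/r}\ll q\ll n^{-2/(r+1)}$, almost every class of an optimal colouring has size $r$. This range is cut in two by the threshold $d\sim\log n$ for a $K_r$-factor.

For $d\gg\log n$, Surya and Warnke conjectured that $\chi$ fluctuates by $\Theta(\sqrt\mu)$. Yan~\cite{Y1} proved the upper bound for $r=2$, and a central limit theorem in part of that range. In~\cite{Y2} he proved a central limit theorem with variance $(1+o(1))\mu/r^2$ for every $r\ge2$. Both proofs rely on the abundance of copies of $K_r$ at every vertex.

For $1\ll d\ll\log n$, Yan conjectured that the typical deviation has order $\sqrt\lambda$ when $r=2$~\cite[Conjecture~8.2]{Y1}, and proposed that for every $r$ it is controlled by the number of vertices in no copy of $K_r$.\footnote{The upper end of the range is printed in~\cite{Y1} as $n^{-2/r}(\log n)^{1/\binom{r-1}2}$. We read the exponent as $1/\binom r2$, since that is where these vertices disappear.} For $r=2$, a lower bound of order $n\sqrt q\,e^{-nq}$ was given in~\cite{SW}. Our first theorem confirms Yan's prediction for every $r$.

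\begin{theorem}\label{thm:yan}
Fix $r\ge2$. If\/ $1\ll d\ll\log n$, then
\[
\Var(\chi)\sim\frac{\lambda}{r^2(r-1)^2}\qquad\text{and}\qquad\frac{\chi-\E[\chi]}{\sqrt{\Var(\chi)}}\stackrel{d}{\longrightarrow}\cN(0,1).
\]
\end{theorem}

The remaining range $d=\Theta(\log n)$ has a finer structure. As the vertices in no $K_r$ become rarer, fewer of them can share a colour class, and each of them becomes more expensive. Theorem~\ref{thm:yan} is the case $b=0$ of the following result.

\begin{theorem}\label{thm:clt}
Fix $r\ge2$ and $b\ge0$ such that $jb\ne1-2/r$ for every $1\le j\le r-2$, and set
\[
s=1+\big|\big\{1\le j\le r-2: jb<1-2/r\big\}\big|.
\]
If\/ $d\to\infty$ and $d/\log n\to b$, then
\[
\Var(\chi)\sim\frac1{r^2}\bigg(\frac\lambda{s^2}+\mu\bigg)\qquad\text{and}\qquad\frac{\chi-\E[\chi]}{\sqrt{\Var(\chi)}}\stackrel{d}{\longrightarrow}\cN(0,1).
\]
\end{theorem}

For example, when $r=3$ the standard deviation is asymptotic to $\sqrt\lambda/6$ for $b<1/3$, to $\sqrt\lambda/3$ for $1/3<b<1$, and to $\sqrt\mu/3$ for $b>1$. Together with~\cite{Y2}, which is the case $b=\infty$, Theorem~\ref{thm:clt} gives the limiting distribution throughout $n^{-2/r}\ll q\ll n^{-2/(r+1)}$, except at $r-2$ values of $b$.

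These theorems require us to control the largest $K_r$-matching in $G$ to within $o(\sqrt n)$, when $d$ grows arbitrarily slowly. For $r=2$ such questions are classical: Karp and Sipser~\cite{KS} found the asymptotic matching number at every constant average degree, and Glasgow, Kwan, Sah and Sawhney~\cite{GKSS} proved a central limit theorem. For $r\ge3$ there is no analogue of the Tutte--Berge formula, and even the threshold for a perfect matching in the binomial $r$-uniform hypergraph $H_r(n,p)$ was a long-standing question, known as Shamir's problem. Johansson, Kahn and Vu~\cite{JKV} found its order, and Kahn~\cite{K1,K2} proved that a perfect matching appears when the last isolated vertex disappears. Kahn's results were transferred to $K_r$-factors in~\cite{R,H3,HKMP}. At constant degree, Cooper, Frieze, Molloy and Reed~\cite{CFMR} settled the problem for random \emph{regular} hypergraphs. For the binomial model, the best bound known to us comes from stopping the argument of Frankston, Kahn, Narayanan and Park~\cite{FKNP} early, which leaves $e^{-cd}n$ vertices uncovered for some small $c>0$.

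We determine the matching number exactly. For an $r$-graph $J$, let $v(J)$ be its number of vertices and $\nu(J)$ the size of its largest matching. A matching is \emph{near-perfect} if it misses at most $r-1$ vertices. The \emph{deficiency} of a set $A\subset V(J)$ is
\[
\df_J(A)=\min\big\{|A\setminus V(M)| : M\text{ is a matching in }J\big\}.
\]
It depends only on the edges that meet $A$, and clearly $r\nu(J)\le v(J)-\df_J(A)$. Our structure theorem says that the best such bound from a small set $A$ is attained. We write $\cK_r(G)$ for the $r$-graph of copies of $K_r$ in $G$.

\begin{theorem}\label{thm:structure}
For every $r\ge2$ there exist constants $d_0$ and $K_0$ with the following property. Let $d_0\le d\le(\log n)^2$, and let $H$ be either $\cK_r(G(n,q))$ or $H_r\big(n,q^{\binom r2}\big)$. With probability $1-O(n^{-10r})$, every hypergraph $J=H-W$ obtained by deleting a set $W$ of at most $n/d^6$ vertices satisfies
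\[
\nu(J)=\min_{A\subset V(J),\ |A|\le n/d^6}\bigg\lfloor\frac{v(J)-\df_J(A)}r\bigg\rfloor,
\]
and every such $J$ with minimum degree at least $K_0$ has a near-perfect matching.
\end{theorem}

It follows that isolated vertices are the main obstruction long before the threshold.

\begin{corollary}\label{cor:size}
Let $H$ be as in Theorem~\ref{thm:structure}, and let $I$ be its number of isolated vertices. For all large $n$,
\[
0\le\E\big[n-r\nu(H)-I\big]\le ne^{-3d/2}+r.
\]
In particular, if $d\ge d_0$ is constant, then with high probability a largest matching of $H$ misses $(1+O(e^{-d/2}))e^{-d}n$ vertices.
\end{corollary}

Section~\ref{sec:overview} outlines the proofs and states a comparison theorem for perfect matchings, which is proved in Section~\ref{sec:comparison}. After collecting some properties of $H$ in Section~\ref{sec:tools}, we prove Theorem~\ref{thm:structure} in Section~\ref{sec:structure} and Corollary~\ref{cor:size} in Section~\ref{sec:uncovered}. In Section~\ref{sec:colouring} we construct an almost optimal colouring, and in Section~\ref{sec:clt} we deduce Theorem~\ref{thm:clt}. Section~\ref{sec:discussion} contains some open problems.

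\section{Proof overview}\label{sec:overview}

\subsection{Finding a largest matching}

The main new tool is the following theorem. It says that if we may choose which set to match from a family $\cU$, then this is no harder than finding a member of $\cU$ that avoids a sparse random set of vertices.

\begin{theorem}\label{thm:comparison}
For every $r\ge2$ there exists $C$ such that the following holds for all large $n$. Let $0<\eps\le1/2$, let $H\sim H_r(n,p)$ with $pn^{r-1}\ge C\log(1/\eps)$, and let $Y$ contain each vertex independently with probability $\eps$. If\/ $\cU$ is a family of vertex sets whose sizes are at least $n/2$ and divisible by $r$, then
\[
\Prob\big(H[U]\text{ has a perfect matching for some }U\in\cU\big)\ge\Prob\big(U\cap Y=\emptyset\text{ for some }U\in\cU\big)-e^{-n}.
\]
\end{theorem}

Taking $\cU=\{[n]\}$ and $\eps=n^{-2}$ recovers the theorem of Johansson, Kahn and Vu on hypergraph matchings, which we do not use in the proof. For each $U$ we start with a greedy matching, and cover the remaining vertices one by one using new random edges. This works provided that a random tuple of vertices can be removed from the matched set, with constant probability, without destroying its perfect matchings. We establish this flexibility by reading one sequence of random edges both forwards and backwards. (Backward exposure is also the starting point of~\cite{JKV}.) Each vertex then causes a failure with conditional probability at most $\eps$, and a coupling argument of McDiarmid~\cite{M} compares these failures with $Y$.

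To deduce Theorem~\ref{thm:structure}, we find two independent binomial hypergraphs $H_1,H_2\subset H$. We cover a small set of problematic vertices as well as possible, choosing it so that every small set of remaining vertices can be covered by a matching of $H_1$. The complements of these matchings form a family $\cU$ to which we apply Theorem~\ref{thm:comparison}, using $H_2$.

\subsection{Fluctuations of the chromatic number}

If $V(G)$ is partitioned into $k$ cliques, then $rk-n$ is the sum of $r-|C|$ over these cliques $C$. So a copy of $K_r$ is free, a copy of $K_{r-1}$ costs $1$, and a copy of $K_{r+1}$ saves $1$. A vertex that is isolated in $\cK_r(G)$ lies in about $n^{1-2/r-jb}$ copies of $K_{r-1}$ that contain $j$ further isolated vertices. Isolated vertices can therefore be covered in groups of $s$, but rarely in larger groups. This suggests that $r\chi$ behaves like $n+I/s-X$, where $X$ counts copies of $K_{r+1}$. The difference between the two need not be small, but we will show that its variance is. As in~\cite{Y2}, we do this with the Efron--Stein inequality~\cite{ES}, in the form
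\begin{equation}\label{eq:ES}
\Var\big(f(G)\big)\le\sum_{xy}\E\big[(f(G)-f(G-xy))^2\big].
\end{equation}

Throughout, $V=[n]$ and $n$ is large. An event holds \emph{with very high probability} if it fails with probability $O(n^{-10r})$. The letter $c$ denotes a small positive constant, which may change from line to line. We often use Harris's inequality: in a product space, two decreasing events are positively correlated, and an increasing and a decreasing event are negatively correlated.

\section{Comparison with a random set: Proof of Theorem~\ref{thm:comparison}}\label{sec:comparison}

Let $\Lambda$ be a sufficiently large integer, depending only on $r$, and set
\[
m_0=\Lambda n,\qquad m=\lceil e^{200r}\rceil m_0,\qquad\gamma=n/m,\qquad\rho=(\gamma/2)^{r-1},\qquad\delta=\Lambda^{-1/(2r)}.
\]
We use two sources of randomness. The \emph{public tuples} $e_1,e_2,\ldots$ are uniform elements of $V^r$, and the \emph{private tuples} $S_{v,1},S_{v,2},\ldots$ of each vertex $v$ are uniform elements of $V^{r-1}$. All of them are independent. We identify a tuple with its set of entries, and write $F_t$ for the $r$-graph formed by those of $e_1,\ldots,e_t$ whose entries are distinct.

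\begin{definition}
A tuple \emph{fits} a set $T\subset V$ at time $t$ if its entries are distinct elements of $T$, and removing them from $T$ leaves a set with a perfect matching in $F_t$. Let $j(T)\in\{0,\ldots,r-1\}$ be the residue of $|T|$ modulo $r$. Write $f_t(T)$ and $g_t(T)$ for the proportions of $V^{j(T)}$ and of $V^{j(T)+r}$, respectively, that fit $T$ at time $t$. We say that $T$ is \emph{stuck} at time $t$ if
\[
g_t(T)<\gamma f_t(T).
\]
\end{definition}

Note that $f_t(T)$ is non-decreasing in $t$. If $r$ divides $|T|$, then it is the indicator that $F_t[T]$ has a perfect matching. The key point is that sets chosen in advance cannot all be stuck.

\begin{lemma}\label{lem:stuck}
Let $(T_t)_{m_0<t\le m}$ be a fixed sequence of sets, each of size at least $n/3$. Then
\[
\Prob\big(T_t\text{ is stuck at time }t-1\text{ for every }m_0<t\le m\big)\le e^{-10n}.
\]
\end{lemma}

\begin{proof}
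Let $\cZ_t$ be the set of $j(T_t)$-tuples that fit $T_t$ at time $t$. Let $\xi_t\in[0,1]$ be the proportion of $z\in\cZ_t$ for which the concatenation $(z,e_t)$ fits $T_t$ at time $t-1$, with $\xi_t=1$ if $\cZ_t$ is empty. Let $\Xi$ be the sum of $\xi_t$ over $m_0<t\le m$, and let $\Xi'$ be the sum over those $t$ for which $T_t$ is stuck at time $t-1$.

First we run time backwards. Condition on the multiset $\{e_1,\ldots,e_t\}$ and on $e_{t+1},\ldots,e_m$. This determines $\cZ_t$ and $\xi_{t+1},\ldots,\xi_m$, and $e_t$ is a uniform member of the multiset. For each $z\in\cZ_t$, fix a perfect matching of $F_t[T_t\setminus z]$. It has at least $n/(4r)$ edges, and if $e_t$ is one of them, then $(z,e_t)$ fits $T_t$ at time $t-1$. So the conditional mean of $\xi_t$ is at least $n/(4rt)$. Since $e^{-x}\le1-x/2$ on $[0,1]$, we obtain
\[
\E\big[e^{-\Xi}\big]\le\exp\bigg(-\frac n{8r}\sum_{t=m_0+1}^m\frac1t\bigg)\le e^{-24n}.
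\]

Next we run time forwards. Condition on $e_1,\ldots,e_{t-1}$, and suppose that $T_t$ is stuck at time $t-1$. Then $|\cZ_t|\ge n^{j(T_t)}f_{t-1}(T_t)>0$, while the expected number of $z$ for which $(z,e_t)$ fits $T_t$ at time $t-1$ is $n^{j(T_t)}g_{t-1}(T_t)$. So the conditional mean of $\xi_t$ is at most $\gamma$. Since $e^x\le1+2x$ on $[0,1]$, it follows that $\E[e^{\Xi'}]\le e^{2\gamma m}=e^{2n}$.

On the event in the lemma we have $\Xi=\Xi'$. By the Cauchy--Schwarz inequality, its probability is at most $\E[e^{-\Xi/2}e^{\Xi'/2}]\le e^{-11n}$.
\end{proof}

For each $U\in\cU$ we now run the following procedure, using the same tuples for all $U$. Choose a maximal matching in $F_{m_0}[U]$ by a fixed rule, and let $L\subset U$ be the set of vertices it misses. If $|L|\ge\delta n$, then \emph{abort}. Otherwise set $T=U\setminus L$ and $t=m_0$, and serve the vertices $v\in L$ in increasing order, as follows.
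\begin{enumerate}
\item While $T$ is stuck at time $t$, increase $t$ by one. If $t$ reaches $m$, then abort.
\item Call $S\in V^{r-1}$ \emph{good} if its entries are distinct elements of $T$ and
\[
f_t(T\setminus S)\ge(\gamma/2)^{j(T\setminus S)}.
\]
Let $i=i(U,v)$ be the least index such that $S_{v,i}$ is good, and replace $T$ by $T\setminus S_{v,i}$.
\end{enumerate}
At all times we have $|T|\ge n/2-r\delta n\ge n/3$ and $f_t(T)\ge(\gamma/2)^{j(T)}$. Since $r$ divides $|L|$, a run that does not abort ends with $j(T)=0$. In that case $F_m[T]$ has a perfect matching, and the edges $\{v\}\cup S_{v,i(U,v)}$ for $v\in L$ complete it to a perfect matching of $U$.

\begin{observation}\label{obs:good}
Whenever step $(2)$ is reached, the proportion of good tuples is at least $\rho$.
\end{observation}

\begin{proof}
Let $j=j(T)$. If $j=r-1$, then the proportion is $f_t(T)\ge\rho$. Otherwise, removing $r-1$ vertices from $T$ leaves a set with residue $j+1$. Give each $S$ the value $f_t(T\setminus S)\in[0,1]$ if its entries are distinct elements of $T$, and $0$ if not. The average value is $g_t(T)$, which is at least $2(\gamma/2)^{j+1}$ since $T$ is not stuck. Hence the proportion of tuples with value at least $(\gamma/2)^{j+1}$ is at least $(\gamma/2)^{j+1}\ge\rho$.
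\end{proof}

The sets in this procedure are not chosen in advance, but they have a short description.

\begin{lemma}\label{lem:abort}
With probability at least $1-3e^{-2n}$, no run aborts.
\end{lemma}

\begin{proof}
The probability that some set of at least $\delta n$ vertices contains no edge of $F_{m_0}$ is at most $2^n\exp(-\delta^rm_0/2)\le e^{-2n}$. Outside this event, no run aborts at the start.

Set $N=\lceil20n/\rho\rceil$. By Observation~\ref{obs:good}, the indices used in a given run have sum greater than $N$ with probability at most $\Prob(\mathrm{Bin}(N,\rho)<n)\le e^{-9n}$. So this happens for some $U$ with probability at most $e^{-8n}$.

Now condition on the private tuples, and consider a run that aborts in step~(1) after serving $\ell\le\delta n$ vertices, with indices summing to at most $N$. Let $T_t$ be the current set when the time moves from $t-1$ to $t$. Then $T_t$ is stuck at time $t-1$ for every $m_0<t\le m$. The sequence $(T_t)$ is determined by $U$, $L$, the $\ell$ indices, and the $\ell$ times at which vertices were served. The number of possible sequences is therefore at most
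\[
3^n\sum_{\ell\le\delta n}\binom N\ell\binom{m+n}\ell\le3^n\exp\big(O(\delta n\log\Lambda)\big)\le e^{2n},
\]
since $N/n$, $m/n$ and $1/\delta$ are bounded by polynomials in $\Lambda$, and $\Lambda$ is large. Lemma~\ref{lem:stuck} and the union bound show that such a run exists with probability at most $e^{-8n}$.
\end{proof}

It remains to limit the number of private tuples available at each vertex.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Set $k=\rho^{-1}\log(1/\eps)$. Let $m'$ and $(k_v)_{v\in V}$ be Poisson variables with means $4m$ and $k$ respectively, independent of each other, of the tuples and of $Y$. The edges of $F_{m'}$ and the $r$-sets of the form $\{v\}\cup S_{v,i}$ with $i\le k_v$ form a binomial $r$-graph. Its edge probability is at most $r!(4m/n+k)/n^{r-1}\le p$ if $C$ is large, so we may take it to be a subgraph of $H$.

Say that $U$ \emph{fails at} $v$ if the run for $U$ serves $v$ and $i(U,v)>k_v$. This is impossible if $v\notin U$. Let $\cF_v$ be generated by the public tuples, and by the private tuples and the variables $k_w$ of the vertices $w\le v$. Failure at $v$ is $\cF_v$-measurable, and by Observation~\ref{obs:good} its probability given $\cF_{v-1}$ is at most $e^{-\rho k}=\eps$.

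For $0\le v\le n$, let $\cE_v$ be the event that some $U\in\cU$ fails at no vertex $w\le v$ and contains no vertex $w>v$ of $Y$. We claim that $\Prob(\cE_v)\ge\Prob(\cE_{v-1})$. To see this, condition on $\cF_{v-1}$ and on $Y\cap\{v+1,\ldots,n\}$, and let $\cU'$ consist of the members of $\cU$ that meet the requirement at every $w\ne v$. If $\cU'$ is empty, then neither event holds. If some member of $\cU'$ avoids $v$, then both hold. Otherwise $\cE_{v-1}$ has conditional probability exactly $1-\eps$, and any one member of $\cU'$ shows that $\cE_v$ has conditional probability at least $1-\eps$.

Thus $\Prob(\cE_n)\ge\Prob(\cE_0)$, and $\cE_0$ is the event that some $U\in\cU$ avoids $Y$. If $\cE_n$ holds, no run aborts and $m'\ge m$, then some $H[U]$ has a perfect matching. Since $\Prob(m'<m)\le e^{-m}$, the theorem follows from Lemma~\ref{lem:abort}.
\end{proof}

\section{Pseudorandom properties of the clique hypergraph}\label{sec:tools}

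From now on $d_0\le d\le(\log n)^2$, where $d_0=d_0(r)$ is large, so $n^{-2/r}\le q\le n^{-2/r+o(1)}$. Until the end of Section~\ref{sec:uncovered}, $H$ is either of the hypergraphs in Theorem~\ref{thm:structure}. The \emph{shadow} $\partial\cF$ of a family of sets $\cF$ is the graph of pairs that lie in some member of $\cF$, and we write $\Gamma=\partial H$. In both models, every family $\cF$ of $r$-sets satisfies
\begin{equation}\label{eq:shadow}
\Prob(\cF\subset H)\le q^{|\partial\cF|}.
\end{equation}

We begin with two counting estimates. A \emph{link} between distinct vertices $x$ and $y$ is a pair of intersecting, possibly equal, $r$-sets $e\ni x$ and $f\ni y$. Since $n^jq^{\binom j2}\ge n$ for $1\le j\le r$, summing over the links between $x$ and $y$ gives
\begin{equation}\label{eq:links}
\sum_{(e,f)}q^{|\partial\{e,f\}|}=\sum_{j=1}^rO\Big(n^{2r-j-2}q^{2\binom r2-\binom j2}\Big)=O(d^2/n).
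\end{equation}
For a graph $R$ and a set $C\subset V$, let $w_R(C)=q^{|\binom C2\setminus R|}$. This is the probability that $C$ is a clique of $G$, given that $R\subset G$.

\begin{lemma}\label{lem:weights}
Let $v\in V$, let $R$ be a graph with $\Delta(R)\le n^{o(1)}$, and let $B$ be a set of at most $n^{1-\beta+o(1)}$ vertices, where $\beta\ge0$. Consider the sets $C\ni v$ of size $r-i$ such that $R[C]$ has $r-i-u$ components, at least $h$ of which meet $B$ and avoid $v$. The sum of $w_R(C)$ over these sets is at most
\[
n^{(r-i-u-1)(i-u)/r-\beta h+o(1)}.
\]
\end{lemma}

\begin{proof}
Put $t=r-i$ and $j=t-u$. By first choosing one vertex in each component that avoids $v$, we see that there are at most $n^{j-1-\beta h+o(1)}$ such sets. Each has at least $\binom t2-\binom{t-j+1}2=(j-1)(2t-j)/2$ pairs joining different components. The bound follows, since $r-2t+j=i-u$.
\end{proof}

When $i=h=0$ and $u\ge1$, the exponent is negative unless $R[C]$ is connected, and there are only $n^{o(1)}$ connected sets through $v$. Hence
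\begin{equation}\label{eq:partial}
\sum\Big\{w_R(e): v\in e,\ |e|=r,\ q^{\binom r2}<w_R(e)<1\Big\}\le n^{-c}.
\end{equation}

For $A\subset V$, let $A^+$ consist of $A$ and all vertices with at least two $\Gamma$-neighbours in $A$.

\begin{definition}
Let $C_0=C_0(r)$ be a large constant, and let $\cR$ be the following event.
\begin{itemize}
\item[$(i)$] We have $\Delta(\Gamma)\le(\log n)^3$. Any two vertices have at most $C_0$ common neighbours in $\Gamma$, and lie together in at most $C_0$ edges of $H$.
\item[$(ii)$] If $|A|\le3n/d^4$, then at most $C_0|A|$ edges of $H$ have two or more vertices in $A^+$.
\end{itemize}
\end{definition}

The next lemma is a first moment calculation, which we postpone to the Appendix.

\begin{lemma}\label{lem:regular}
The event $\cR$ holds with very high probability.
\end{lemma}

We also need to find a binomial hypergraph inside $\cK_r(G)$. We use the method of Riordan~\cite{R}, including his device of testing only a random selection of the possible cliques. We give the details because we need a small error probability, and because we will use the method again in Section~\ref{sec:colouring}. It rests on the following standard inequality.

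\begin{lemma}\label{lem:conditional}
Let $\Omega$ be a random subset of a finite set, with elements included independently, and write $w(S)=\Prob(S\subset\Omega)$. Let $\cE$ be the event that $R\subset\Omega$ and $N\not\subset\Omega$ for every $N$ in a given family, and suppose that $\Prob(\cE)>0$. Then
\[
\Prob(S\subset\Omega\mid\cE)\ge w(S)\Big(1-\sum_Nw\big(N\setminus(R\cup S)\big)\Big),
\]
where the sum is over the members of the family that meet $S\setminus R$.
\end{lemma}

\begin{proof}
By conditioning on $R\subset\Omega$ we may assume that $R=\emptyset$. Write $\cE=\cE'\cap\cE''$, where $\cE'$ concerns the sets $N$ that avoid $S$ and $\cE''$ concerns the others. Then
\[
\Prob(S\subset\Omega\mid\cE)\ge\Prob\big(\{S\subset\Omega\}\cap\cE''\mid\cE'\big)\ge w(S)\Big(1-\sum_N\Prob(N\setminus S\subset\Omega\mid\cE')\Big),
\]
and each term in the sum is at most $w(N\setminus S)$, by Harris's inequality.
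\end{proof}

\begin{lemma}\label{lem:coupling}
There exist $a=a(r)>0$ and a coupling of $H$ with two independent copies $H_1,H_2$ of $H_r\big(n,aq^{\binom r2}/4\big)$ such that $H_1\cup H_2\subset H$ whenever $\cR$ holds.
\end{lemma}

\begin{proof}
We may assume that $H=\cK_r(G)$. Mark each $r$-set independently with probability $a$, and reveal for each $r$-set $S$ in turn only whether it is a marked clique. Let $R\subset\Gamma$ be the shadow of the cliques found before $S$, and suppose that $R$ obeys the bounds on degrees and common neighbours in~$(i)$.

Apply Lemma~\ref{lem:conditional}, with $\Omega$ consisting of the edges of $G$ and the marks. Each earlier set $N$ that shares a pair with $S$ contributes at most $a\,w_{R\cup\binom S2}(N)$ to the sum. By~\eqref{eq:partial}, the sets of weight less than $1$ contribute $o(1)$. If $N$ has weight $1$, then $N\setminus S$ consists of common $R$-neighbours of two vertices of $S$, so there are $O(1)$ such sets. For small $a$ the sum is thus at most $1/2$, and $S$ is a marked clique with conditional probability $\pi_S\ge\pi:=aq^{\binom r2}/2$.

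If $S$ is a marked clique, keep it with probability $\pi/\pi_S$. If $R$ ever violates the bounds in~$(i)$, keep each later set independently with probability $\pi$ instead. The kept sets form a copy of $H_r(n,\pi)$, which lies in $H$ if $\cR$ holds, and which can be coupled to contain $H_1\cup H_2$.
\end{proof}

\section{Finding a largest matching: Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

Call a set $A$ \emph{critical} in $J$ if $\df_J(A\setminus\{v\})<\df_J(A)$ for every $v\in A$. Every set has a critical subset with the same deficiency, namely a minimal subset with that deficiency.

\begin{observation}\label{obs:critical}
Let $A$ be critical in $J\subset H$. Then every edge of $J$ that meets $A$ has two vertices in $A^+$. Hence, if $\cR$ holds and $|A|\le3n/d^4$, then $A$ meets at most $C_0|A|$ edges of $J$.
\end{observation}

\begin{proof}
Let $v\in e\cap A$, where $e\in J$. Take a matching $M$ that attains $\df_J(A\setminus\{v\})$ and whose edges all meet $A\setminus\{v\}$. Since $A$ is critical, $M$ does not cover $v$ and $M\cup\{e\}$ is not a matching. So $e$ meets an edge of $M$ in some vertex $x\ne v$. Either $x\in A$, or $x$ is adjacent in $\Gamma$ to $v$ and to another vertex of $A$.
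\end{proof}

Let $H_1$ and $H_2$ be given by Lemma~\ref{lem:coupling}. The error term in Theorem~\ref{thm:comparison} is small enough to allow a union bound over all small sets of deleted vertices.

\begin{lemma}\label{lem:H12}
The following hold with very high probability.
\begin{itemize}
\item[$(a)$] Every set $A$ with $n/d^6\le|A|\le2n/d^4$ meets more than $2C_0|A|$ edges of $H_1$.
\item[$(b)$] Let $W'$ be any set of at most $n/d^4$ vertices. If every set of at most $n/d^4$ vertices of $H_1-W'$ is covered by a matching of $H_1-W'$, then $(H_1\cup H_2)-W'$ has a near-perfect matching.
\end{itemize}
\end{lemma}

\begin{proof}
The number of edges of $H_1$ that meet $A$ is binomial, with mean at least $ad|A|/(4r)$. So $A$ violates~$(a)$ with probability at most $e^{-cd|A|}$, by Chernoff's inequality. There are at most $(ed^6)^{|A|}$ sets of this size, and~$(a)$ follows.

For~$(b)$, put $\eta=d^{-4}$ and $\eps=\eta^3$. Condition on $H_1$, and fix a set $W'$ that satisfies the hypothesis. Let $\cU$ be the family of sets $U\subset V\setminus W'$ such that $|U|\ge n/2$, $r$ divides $|U|$, and $H_1-W'-U$ has a near-perfect matching. If $|Y|\le\eta n$, then $Y\setminus W'$ is covered by a matching of $H_1-W'$ with at most $\eta n$ edges. Removing this matching and at most $r-1$ further vertices from $V\setminus W'$ leaves a member of $\cU$ that avoids $Y$.

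Since $ad/4\ge C\log(1/\eps)$ for $d\ge d_0$, we may apply Theorem~\ref{thm:comparison} to $H_2$. The conclusion of~$(b)$ therefore fails for $W'$ with probability at most
\[
\Prob(|Y|>\eta n)+e^{-n}\le(e\eta^2)^{\eta n}+e^{-n}.
\]
Summing over the at most $(e/\eta)^{\eta n}$ choices of $W'$ completes the proof.
\end{proof}

The rest of the argument is deterministic.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Assume that $\cR$ and the conclusions of Lemma~\ref{lem:H12} hold, and let $J=H-W$ with $|W|\le n/d^6$. Call a set $B\subset V\setminus W$ \emph{trapped} if every edge of $H_1$ that meets $B$ has two vertices in $(B\cup W)^+$. By property~$(ii)$ of $\cR$, a trapped set of size at most $2n/d^4$ meets at most $C_0(|B|+|W|)$ edges of $H_1$. By Lemma~\ref{lem:H12}$(a)$, its size is then less than $n/d^6$.

The empty set is trapped, so we may choose a largest trapped set $B$ of size less than $n/d^6$. Let $M$ be a matching of $J$ that attains $\df_J(B)$ and whose edges all meet $B$. Set
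\[
W'=W\cup B\cup V(M),
\]
and note that $|W'|\le(r+1)n/d^6\le n/d^4$.

We claim that $W'$ satisfies the hypothesis of Lemma~\ref{lem:H12}$(b)$. If not, then $H_1-W'$ has a non-empty critical set $A$ with $|A|\le n/d^4$. Let $e\in H_1$ contain a vertex $v\in A$. If $e$ avoids $W'$, then it has two vertices in $A^+$, by Observation~\ref{obs:critical}. Otherwise $e$ contains some $x\in W'$. Either $x\in W\cup B$, or $x$ is adjacent in $\Gamma$ both to $v$ and, through its edge of $M$, to a vertex of $B$. In every case, $e$ has two vertices in $(A\cup B\cup W)^+$. So $A\cup B$ is trapped and has size at most $2n/d^4$. It therefore has size less than $n/d^6$, contradicting the choice of $B$.

Hence $H-W'$ has a near-perfect matching. Together with $M$, it misses at most $\df_J(B)+r-1$ vertices of $J$, so $\nu(J)\ge\lfloor(v(J)-\df_J(B))/r\rfloor$. The reverse inequality holds for every set, and the formula follows.

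Finally, if $\df_J(B)>0$, then $B$ contains a non-empty set that is critical in $J$. By Observation~\ref{obs:critical}, some vertex of this set has degree at most $rC_0$ in $J$. So the last statement of the theorem holds with $K_0=rC_0+1$.
\end{proof}

\section{Counting the uncovered vertices}\label{sec:uncovered}

We now show that isolated vertices account for almost all of the deficiency, and for almost all of its variance. We first bound the probability that a set meets few edges.

\begin{lemma}\label{lem:tail}
Fix $K,\eps>0$. If $d$ and $n$ are sufficiently large and $|A|\le n/d^6$, then $A$ meets at most $K|A|$ edges of $H$ with probability at most $e^{-(1-\eps)d|A|}$.
\end{lemma}

\begin{proof}
The number $Y_A$ of edges that meet $A$ has mean $y=(1-O(|A|/n))d|A|$. In the clique model, given one clique, the expected number of others sharing a pair with it is at most $n^{-c}$, by~\eqref{eq:partial}. In both models, Janson's inequality~\cite[Theorem~2.14]{JLR} therefore gives
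\begin{equation}\label{eq:janson}
\Prob(Y_A\le x)\le\exp\bigg(-\frac{y-x\log(ey/x)}{1+n^{-c}}\bigg)
\end{equation}
for $0\le x\le y$. Now take $x=K|A|$.
\end{proof}

In the clique model we will also use a more precise estimate. Let $k$ be fixed, let $\Delta(R)\le(\log n)^3$, and let $v_1,\ldots,v_k$ be distinct vertices that meet no edge of $R$. Then
\begin{equation}\label{eq:isolated}
\Prob\big(v_1,\ldots,v_k\text{ are isolated in }H\mid R\subset G\big)=\big(1+O(n^{-c})\big)e^{-kd}.
\end{equation}
For the upper bound, remove the conditioning by Harris's inequality and use~\eqref{eq:janson} with $x=0$. For the lower bound, Harris's inequality gives the product of $1-w_R(e)$ over the $r$-sets $e$ that contain some $v_i$. These weights are at most $q$, and their sum is at most $k(d+n^{-c})$ by~\eqref{eq:partial}. In particular $\E[I]\sim\lambda$, as is also clear in the binomial model.

A \emph{cluster} is a set $A$ that becomes connected when we join any two of its vertices at $\Gamma$-distance at most $2$. Every set splits into maximal clusters, and edges that meet different parts are disjoint. So the deficiency is additive over the parts, and the parts of a critical set are critical. A single vertex is critical if and only if it is isolated. An \emph{obstacle} is a critical cluster of size between $2$ and $n/d^6$. Let $O$ be the union of the obstacles of $H$, and set
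\[
D=I+\df_H(O).
\]
Then $D$ is the deficiency of a set that contains every critical set of size at most $n/d^6$. By Theorem~\ref{thm:structure}, with very high probability
\begin{equation}\label{eq:D}
D\le n-r\nu(H)\le D+r-1.
\end{equation}

\begin{lemma}\label{lem:D}
We have $\E[D-I]\le ne^{-3d/2}+o(1)$. If $H=\cK_r(G)$, then also
\[
\Var(D-I)=O\big(ne^{-3d/2}+1\big).
\]
\end{lemma}

\begin{proof}
Call a cluster $A$ \emph{light} if $2\le|A|\le n/d^6$ and $A$ meets at most $2C_0|A|$ edges of $H$. Let $\Sigma$ be the sum of the sizes of the light clusters. We first show that
\begin{equation}\label{eq:light}
\E\big[\Sigma\cdot\mathbf 1_{\cR}\big]\le ne^{-3d/2}.
\end{equation}
A cluster of size $k\ge2$ is covered by a connected family of at most $2k$ edges. Explore this family in breadth-first order, listing at each vertex the edges through it that bring a new vertex. This produces a list of $t\le2k$ edges that cover the cluster. There are $n$ choices for the first vertex, at most $2^{(r+1)t}$ for the numbers of edges listed at the successive vertices, and at most $2^{rt}$ for the cluster once the list is known. On $\cR$, the shadow $R$ of any initial part of the list has maximum degree at most $(\log n)^3$. By~\eqref{eq:partial}, the sum of $w_R(e)$ over the choices of the next edge $e$ is then at most $d+1$.

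Meeting few edges is a decreasing event. So~\eqref{eq:shadow}, Harris's inequality and Lemma~\ref{lem:tail} bound the left-hand side of~\eqref{eq:light} by
\[
n\sum_{k\ge2}k\,e^{-0.9dk}\sum_{t\le2k}\big(2^{2r+1}(d+1)\big)^t\le ne^{-3d/2},
\]
since $d\ge d_0$. On $\cR$ every obstacle is light, by Observation~\ref{obs:critical}, so $D-I\le|O|\le\Sigma$. This proves the bound on the mean.

For the variance we use~\eqref{eq:ES}. Let $xy\in G$ and $H'=\cK_r(G-xy)$. We may assume that $\cR$ holds and that~\eqref{eq:D} holds for both $H$ and $H'$, since the other outcomes contribute $o(1)$ in total. (Here we use that $G-xy$ is distributed as $G$ conditioned on an event of probability $1-q$.) Deleting $xy$ then destroys at most $C_0$ edges of $H$, so it changes $\nu$, $I$ and $D$ by $O(1)$.

Whether a set is an obstacle depends only on the edges that meet it, and so does its deficiency. Hence $D-I$ can change only if an edge of $H$ containing $xy$ meets an obstacle of $H$ or of $H'$. By Observation~\ref{obs:critical}, such an obstacle is a light cluster of $H$. This leaves at most $2C_0\binom r2\Sigma$ pairs $xy$, and the bound follows from~\eqref{eq:light}.
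\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
The first statement follows from~\eqref{eq:D} and Lemma~\ref{lem:D}. For the second, recall that $\E[I]\sim\lambda$, and note that changing the edges at one vertex changes $\nu(H)$ by at most $1$. By Azuma's inequality, $\nu(H)=\E[\nu(H)]+o(n)$ with high probability.
\end{proof}

We finish this section by finding the distribution of $I$.

\begin{lemma}\label{lem:I}
If $H=\cK_r(G)$, $d\to\infty$ and $\lambda\to\infty$, then $\Var(I)\sim\lambda$ and $I$ is asymptotically normal.
\end{lemma}

\begin{proof}
Let $I_v$ be the indicator that $v$ is isolated, and fix $u\ne v$. Order the pairs of vertices, and let $G^{xy}$ be obtained from $G$ by resampling the pairs after $xy$. The edge exposure martingales of $I_u$ and $I_v$ give
\[
\Cov(I_u,I_v)=q(1-q)\sum_{xy}\Prob\big(xy\text{ is pivotal for }I_u\text{ in }G\text{ and for }I_v\text{ in }G^{xy}\big).
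\]
The event on the right is contained in the intersection of a decreasing and an increasing event. The first is that $u$ lies in no $K_r$ of $G-xy$ and $v$ lies in no $K_r$ of $G^{xy}-xy$. By Harris's inequality for the pairs after $xy$, its probability does not decrease if we replace $G^{xy}$ by $G$, so it is $O(e^{-2d})$ by~\eqref{eq:isolated}. The second is that, for some link $(e,f)$ between $u$ and $v$ with $x,y\in e\cap f$, the sets $e$ and $f$ are cliques of $G+xy$ and $G^{xy}+xy$ respectively. For a given link this has probability at most $q^{|\partial\{e,f\}|-1}$. By Harris's inequality and~\eqref{eq:links},
\[
0\le\Cov(I_u,I_v)=O\big(d^2e^{-2d}/n\big),
\]
and hence $\Var(I)\sim\E[I]\sim\lambda$.

The $I_v$ are decreasing functions of independent variables. For such indicators, the Stein--Chen method~\cite[Chapter~2]{BHJ} bounds the total variation distance between $I$ and a Poisson variable of the same mean by
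\[
\frac1{\E[I]}\Big(\Var(I)-\E[I]+2\sum_v\E[I_v]^2\Big)=o(1).
\]
Since $\E[I]\to\infty$, the lemma follows.
\end{proof}

\section{Constructing an almost optimal colouring}\label{sec:colouring}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:clt}, and set $H=\cK_r(G)$ and $\beta=\min\{b,1\}$. Constants may now depend on $b$. The definition of $s$ gives
\begin{equation}\label{eq:s}
(s-1)\beta<1-2/r\quad\text{if }r\ge3,\qquad\text{and}\qquad s\beta>1-2/r\quad\text{if }s\le r-2.
\end{equation}
If $b=0$, set $B=V$. If $b>0$, let $B$ be the set of vertices of degree less than $K$ in $H$, where $K\ge1$ is a constant that we will choose later. A \emph{packing} is a family $\cP$ of vertex-disjoint cliques of $G$. Define
\begin{equation}\label{eq:Psi}
\Psi=\min_{\cP}\bigg(\sum_{C\in\cP}\big(r-|C|\big)+\frac{|B\setminus V(\cP)|}s\bigg),
\end{equation}
where the minimum is over all packings. Taking $\cP$ to be an optimal colouring shows that $r\chi\ge n+\Psi$. Our aim is to prove that this is almost an equality.

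\begin{theorem}\label{thm:colouring}
With very high probability $r\chi\le n+\Psi+n^{o(1)}$. If $s=1$, then the error term can be replaced by $O(1)$.
\end{theorem}

Call a set $C$ \emph{useful} if $|C\cap B|>s(r-|C|)$. Discarding a clique that is not useful does not increase the expression in~\eqref{eq:Psi}, so some optimal packing consists of useful cliques. The useful sets are those of size greater than $r$, those of size $r$ that meet $B$, and some smaller sets, which we call \emph{special}. Special sets exist only if $s\le r-2$. Let $\Gamma^*$ be the union of $\Gamma$ and the shadow of the special cliques.

\subsection{Useful cliques}

By Lemma~\ref{lem:tail} and Harris's inequality, for every graph $F$ on $V$ and any fixed number of distinct vertices $v_1,\ldots,v_k$, we have
\begin{equation}\label{eq:low}
\Prob\big(F\subset G\text{ and }v_1,\ldots,v_k\in B\big)\le q^{|F|}n^{-\beta k+o(1)}.
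\end{equation}
A special set of size $r-i$ has at least $is+1$ vertices in $B$. So, by~\eqref{eq:s}, the expected number of special cliques is at most
\begin{equation}\label{eq:special}
\sum_{i=1}^{r-2}n^{r-i}q^{\binom{r-i}2}n^{-\beta(is+1)+o(1)}=\sum_{i=1}^{r-2}n^{1-\beta+i((r-i-1)/r-s\beta)+o(1)}\le n^{1-\beta-c}
\end{equation}
when $s\le r-2$, and it is zero otherwise.

Recall that $X$ is the number of copies of $K_{r+1}$ in $G$, and note that $\mu=n^{o(1)}$. If a bounded configuration is extended by a copy of $K_{r+1}$ that has $j$ old vertices, where $1\le j\le r$, then its expected count is multiplied by at most $n^{-j(r+1-j)/r+o(1)}$. So the expected number of intersecting pairs of copies is $O(n^{-c})$, and for fixed $\ell$ the factorial moments satisfy
\begin{equation}\label{eq:X}
\E\big[(X)_\ell\big]=\mu^\ell+O(n^{-c}),
\end{equation}
with the main term coming from vertex-disjoint copies.

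\begin{lemma}\label{lem:specialweights}
Suppose that $|B|\le n^{1-\beta+o(1)}$ and $\Delta(R)\le n^{o(1)}$, and let $v\in V$. The sum of $w_R(C)$ over special sets $C\ni v$ is at most $n^{o(1)}$. If $s\ge2$ or $v\notin B$, then the terms with $w_R(C)<1$ sum to $o(1)$.
\end{lemma}

\begin{proof}
Let $|C|=r-i$, and suppose that $R[C]$ has $r-i-u$ components, exactly $h$ of which meet $B$ and avoid $v$. Then $is+1\le|C\cap B|\le u+h+1$, and the second inequality is strict if $v\notin B$. Consider the exponent $(r-i-u-1)(i-u)/r-\beta h$ in Lemma~\ref{lem:weights}.

If $u<i$, then $h\ge s(i-u)$, so the exponent is at most $(i-u)(1-2/r-s\beta)<0$. If $u\ge i$, then the exponent is at most $0$. Equality requires either that $R[C]$ is connected, or that $u=i$ and $h=0$. There are $n^{o(1)}$ connected sets, each of weight $1$ or at most $q$. The case $u=i$ and $h=0$ forces $s=1$ and $v\in B$.
\end{proof}

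In the next proof we use a consequence of Markov's inequality. If $x\ge0$ and a non-negative integer random variable has $k$th factorial moment at most $n^{xk+o(1)}$ for every fixed $k$, then it is at most $n^{x+o(1)}$ with probability $1-n^{-\omega(1)}$.

\begin{lemma}\label{lem:packing}
There is a constant $C_1$, independent of $K$, such that with very high probability the following hold for every packing $\cP$ of useful cliques.
\begin{itemize}
\item[$(a)$] $\Delta(\Gamma^*)\le n^{o(1)}$ and $|B\cup V(\cP)|\le n^{1-\beta+o(1)}$.
\item[$(b)$] If $s\ge2$, then $|B\setminus V(\cP)|\ge n^{1-\beta-o(1)}$.
\item[$(c)$] If $b>0$, then every vertex has at most $C_1$ $\Gamma$-neighbours in $B\cup V(\cP)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ By~\eqref{eq:low} and~\eqref{eq:X}, we may assume that $|B|\le n^{1-\beta+o(1)}$, that $X\le n^{o(1)}$, and that $\cR$ holds. Conditioning on $H$ means conditioning on $\Gamma\subset G$ and on a decreasing event, so $\Prob(F\subset G\mid H)\le q^{|F\setminus\Gamma|}$ for every graph $F$. Apply Lemma~\ref{lem:specialweights} $k$ times, each time adding the pairs of the previously chosen sets to $\Gamma$. This shows that the number of special cliques at a given vertex has conditional $k$th moment at most $n^{o(1)}$, and the bound on $\Delta(\Gamma^*)$ follows. Every vertex of $V(\cP)$ lies in a copy of $K_{r+1}$ or within $\Gamma^*$-distance $1$ of $B$, which gives the second bound.

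$(b)$ Here $\beta=b<1$. Isolated vertices of $H$ belong to $B$, and only special cliques of $\cP$ can cover them. By~\eqref{eq:low} and~\eqref{eq:special}, the expected number of $k$-tuples of disjoint special cliques is at most $n^{(1-\beta-c)k+o(1)}$. So we may assume that $\cP$ has at most $n^{1-\beta-c}$ special cliques, and it suffices to show that $I\ge n^{1-\beta-o(1)}$.

To do so, repeatedly choose an unexamined vertex that lies in no edge of $H$ found so far, and reveal the edges of $H$ through it. While the shadow of the edges found has maximum degree at most $(\log n)^3$, we can continue for $n/(2(\log n)^3)$ steps. At each step the chosen vertex is isolated with conditional probability at least $e^{-d}/2$, by~\eqref{eq:isolated} and Harris's inequality. The bound on $I$ now follows from Chernoff's inequality and Lemma~\ref{lem:regular}.

$(c)$ An \emph{item} is a single vertex of $B$, or a useful clique with at most $r+1$ vertices. Suppose that $\cR$ holds, so that cliques have bounded size, and that $v$ has more than $C_1$ $\Gamma$-neighbours in $B\cup V(\cP)$. After shrinking any cliques with more than $r+1$ vertices, we obtain $\Omega(C_1)$ disjoint items $C$ that avoid $v$, each met by an edge $e\ni v$ of $H$. By property~$(i)$ of $\cR$, each set $(e\cup C)\setminus\{v\}$ meets only $O(1)$ of the others. So if $C_1$ is large, then $k=\lceil20r/\beta\rceil$ of these sets are pairwise disjoint.

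Summing~\eqref{eq:low} over all possible items gives at most $n^{1-\beta+o(1)}$, and attaching an edge $e$ multiplies this by at most $n^{o(1)}$. By symmetry, the sum over the pairs $(e,C)$ at a given vertex $v$ is at most $n^{-\beta+o(1)}$. The bound~\eqref{eq:low} is multiplicative over configurations that share only $v$. Hence $k$ of them occur at some vertex with probability at most $n^{1-\beta k+o(1)}=O(n^{-10r})$.
\end{proof}

We now fix $K=K_0+C_0(C_1+1)$.

\subsection{Covering the rest of $B$}

Condition on $H$ and on the family of special cliques. This determines $B$ and all the useful cliques, and we assume that $\cR$ and the conclusions of Lemma~\ref{lem:packing} hold. Fix an optimal packing $\cP$ of useful cliques, and set $L=B\setminus V(\cP)$.

If $s\le r-2$, then $\beta>0$, and we greedily choose a set $Z$ of $n^{1-o(1)}$ vertices outside $B\cup V(\cP)$, any two of which are at $\Gamma$-distance at least $3$. Note that $|L|=o(|Z|)$ in this case. If $s=r-1$, set $Z=\emptyset$. A \emph{candidate} is a set that consists of $s$ vertices of $L$ and $r-1-s$ vertices of $Z$.

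\begin{lemma}\label{lem:cover}
With very high conditional probability, there are disjoint candidates that are cliques of $G$ and cover all but $n^{o(1)}$ vertices of $L$. If $s=1$, they cover all but $O(1)$ vertices of $L$.
\end{lemma}

We will use the following theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}. A random set $M$ is \emph{$\kappa$-spread} if $\Prob(S\subset M)\le\kappa^{-|S|}$ for every set $S$.

\begin{theorem}[Frankston, Kahn, Narayanan and Park]\label{thm:FKNP}
There is an absolute constant $C$ with the following property. Let $M$ be a $\kappa$-spread random subset of a finite set, always of size at most $n$. If each element is selected independently with probability $C\kappa^{-1}\log n\le1$, then with probability at least $1/2$ the selected elements contain a set in the support of $M$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
If $r=2$, then the candidates are the single vertices of $L$. So assume that $r\ge3$. By ignoring fewer than $s$ vertices, we may also assume that $|L|$ is a positive multiple of $s$. Set
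\[
\kappa=|L|^{s-1}|Z|^{r-1-s},\qquad\pi=\frac{(\log n)^3}\kappa\qquad\text{and}\qquad\alpha=2\pi q^{-\binom{r-1}2},
\]
where $0^0=1$. By Lemma~\ref{lem:packing}$(b)$ and~\eqref{eq:s}, we have $\alpha\le n^{(s-1)\beta-(1-2/r)+o(1)}\le n^{-c}$.

A uniformly random family of $|L|/s$ disjoint candidates contains $j$ given candidates with probability at most
\[
\frac{\big(r!\,|L|\big)^j}{(|L|)_{sj}\,(|Z|)_{(r-1-s)j}}\le\bigg(\frac{O(1)}\kappa\bigg)^j,
\]
since $(x)_y\ge(x/e)^y$. Let $\cF$ contain each candidate independently with probability $\pi$. Applying Theorem~\ref{thm:FKNP} in $\Omega((\log n)^2)$ independent rounds, we see that with very high probability $\cF$ contains disjoint candidates that cover $L$. It remains to couple $\cF$ with $G$ so that few members of $\cF$ fail to be cliques.

Mark each candidate independently with probability $\alpha$, and examine the candidates $S$ in turn. Let $R$ be the union of $\Gamma^*$ and the shadow of the marked cliques found so far. Call $S$ \emph{safe} if any two of its vertices are at $R$-distance at least $3$. If $S$ is safe, reveal whether it is a marked clique, and write $\pi_S$ for the conditional probability of this event. Halt if some vertex lies in more than $(\log n)^4$ of the cliques found, so that $\Delta(R)\le n^{o(1)}$ throughout.

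We claim that $\pi\le\pi_S\le2\pi$ for every safe $S$. The upper bound follows from Harris's inequality. For the lower bound we apply Lemma~\ref{lem:conditional}. Put $R'=R\cup\binom S2$, and consider the sets $N$ that share a pair with $S$ and about which we have negative information. They are $r$-sets, special sets and earlier candidates. None is a subset of $S$, since a special set has more than $s$ vertices in $B$. As $S$ is safe, a vertex of $N\setminus S$ is not $R$-adjacent to both vertices of the shared pair, so $w_{R'}(N)<1$. We bound the three contributions as follows.
\begin{itemize}
\item The $r$-sets contribute $o(1)$, by~\eqref{eq:partial}.
\item The special sets contribute $o(1)$, by Lemma~\ref{lem:specialweights}. (If $s=1$, then the shared pair has a vertex in $Z$, and we take this vertex as $v$.)
\item The earlier candidates contribute at most $\alpha n^{o(1)}=o(1)$, by Lemma~\ref{lem:weights} with $i=1$, $u\ge1$ and $h=0$.
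\end{itemize}
Hence $\pi_S\ge(1-o(1))\alpha q^{\binom{r-1}2}\ge\pi$, as claimed.

If a safe $S$ turns out to be a marked clique, put it in $\cF$ with probability $\pi/\pi_S$. Put each unsafe candidate, and each candidate that remains after halting, in $\cF$ independently with probability $\pi$. Then $\cF$ has the required distribution. Each vertex lies in at most $\kappa$ candidates and $\pi_S\le2\pi$, so with very high probability we do not halt.

On that event, every member of $\cF$ that is not a clique was unsafe. The graph $R$ only grows, and $\Delta(R)\le n^{o(1)}$. So at most $\kappa n^{o(1)}$ candidates are ever unsafe, and if $s=1$ this improves to $\kappa n^{o(1)}|L|/|Z|\le\kappa n^{-c}$. The number of unsafe members of $\cF$ is therefore dominated by a binomial variable with mean at most $n^{o(1)}$, or at most $n^{-c}$ if $s=1$. With very high probability it is at most $n^{o(1)}$, or $O(1)$, respectively.
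\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colouring}]
Use as colour classes the members of $\cP$, the at most $|L|/s$ copies of $K_{r-1}$ from Lemma~\ref{lem:cover}, and the remaining vertices of $L$ as singletons. The sum of $r-|C|$ over these classes is at most $\Psi+n^{o(1)}$, and at most $\Psi+O(1)$ if $s=1$. Let $W\supset B$ be the set of vertices they cover. If $b=0$, then $W=V$ and we are done.

If $b>0$, then $|W|\le n^{1-\beta+o(1)}\le n/d^6$. A vertex outside $W$ has degree at least $K$ in $H$. It has at most $C_1$ $\Gamma$-neighbours in $B\cup V(\cP)$ and at most one in $Z$, so its degree in $H-W$ is at least $K-C_0(C_1+1)=K_0$. Theorem~\ref{thm:structure} applies to all sets $W$ simultaneously, so we may assume that $H-W$ has a near-perfect matching. Its edges and at most $r-1$ singletons complete the colouring, and add $O(1)$ to the sum.
\end{proof}

\section{The central limit theorem: Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

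Set $\sigma^2=\lambda/s^2+\mu$ and
\[
\Phi=\Psi-I/s+X.
\]
Note that $\sigma^2=n^{1-\beta+o(1)}$, and that $\sigma\to\infty$, since $\mu=\Theta(d^{(r+1)/(r-1)})$.

\begin{lemma}\label{lem:Phi}
$\Var(\Phi)=o(\sigma^2)$.
\end{lemma}

\begin{proof}
Suppose first that $b=0$, so $B=V$, $s=r-1$, and all useful cliques have at least $r$ vertices. Shrinking each clique of an optimal packing to size $r$ shows that
\[
0\le\frac{n-r\nu(H)}s-\Psi\le2X.
\]
By~\eqref{eq:D} and~\eqref{eq:X}, the difference $\Phi-(D-I)/s$ has second moment at most $n^{o(1)}$. Lemma~\ref{lem:D} now gives $\Var(\Phi)\le O(ne^{-3d/2})+n^{o(1)}=o(\lambda)$.

Now suppose that $b>0$. Define $B'$ and $\Gamma'$ in the same way as $B$ and $\Gamma^*$, with $K+C_0$ in place of $K$. We apply~\eqref{eq:ES}. Since $|\Phi|=O(n^{r+1})$, we may assume that $\cR$ holds and, by Lemma~\ref{lem:packing}, that $\Delta(\Gamma')\le n^{o(1)}$. For every $xy\in G$, the sets $B$ defined by $G$ and by $G-xy$ are then contained in $B'$, and the useful cliques of both graphs are cliques of $\Gamma'$. Deleting $xy$ changes $B$, $I$ and $X$ by $O(1)$, and spoils at most one clique of a packing, which we can repair by removing $x$ from it. So it changes $\Phi$ by $O(1)$, and does not change it at all unless $xy\in\Gamma'$.

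Let $Q$ be the set of vertices that
\begin{itemize}
\item lie in a clique that is special with respect to $B'$; or
\item lie in $B'$, within $\Gamma$-distance $2$ of another vertex of $B'$; or
\item lie in a copy of $K_{r+1}$ that meets another copy, or is within $\Gamma$-distance $1$ of $B'$.
\end{itemize}
By~\eqref{eq:links},~\eqref{eq:low},~\eqref{eq:special} and the calculation before~\eqref{eq:X},
\[
\E\big[|Q|\big]\le n^{1-\beta-c}+n^{1-2\beta+o(1)}+n^{-c}=O\big(n^{1-\beta-c}\big).
\]

In either of the graphs $G$ and $G-xy$, consider the hypergraph on $V$ whose edges are the useful cliques. Each of $\Psi$, $I$ and $X$ is a sum over its components. By the definition of $Q$, a vertex at $\Gamma'$-distance more than $2$ from $Q$ lies in a component of one of three types: a single vertex; a single copy of $K_{r+1}$ that avoids $B$; or a family of copies of $K_r$ through one vertex of $B$, containing no other vertex of $B$. Such a component contributes $1/s$ to $\Psi$ if it is an isolated vertex of $H$, contributes $-1$ if it is a copy of $K_{r+1}$, and contributes $0$ otherwise. In every case it contributes $0$ to $\Phi$.

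Deleting $xy$ affects membership of $B$, isolation and the useful cliques only within $\Gamma'$-distance $2$ of $x$. Components that avoid this ball are the same in both graphs. So $\Phi$ can change only if $xy\in\Gamma'$ and $x$ is within $\Gamma'$-distance $4$ of $Q$. There are at most $n^{o(1)}|Q|$ such pairs, and hence $\Var(\Phi)\le n^{1-\beta-c+o(1)}+o(1)=o(\sigma^2)$.
\end{proof}

\begin{lemma}\label{lem:main}
$\Var(I/s-X)\sim\sigma^2$, and $I/s-X$ is asymptotically normal.
\end{lemma}

\begin{proof}
If $b<1$, then $\lambda\ge n^c$ and $\E[X^2]\le n^{o(1)}$, so this follows from Lemma~\ref{lem:I}. Suppose that $b\ge1$, so that $\lambda$ and $\mu$ are both at most $n^{o(1)}$. We apply~\eqref{eq:isolated}, with $R$ a union of $\ell$ disjoint copies of $K_{r+1}$. Together with~\eqref{eq:X}, it gives
\[
\E\big[(I)_k(X)_\ell\big]=\lambda^k\mu^\ell+O(n^{-c})
\]
for all fixed $k$ and $\ell$. So each fixed moment of $(I-\lambda)/s-(X-\mu)$ changes by $o(1)$ if we replace $I$ and $X$ by independent Poisson variables with means $\lambda$ and $\mu$. After this replacement the mean is $0$, the variance is $\sigma^2$, and every cumulant is $O(\sigma^2)$. Since $\sigma\to\infty$, the lemma follows by the method of moments.
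\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Write
\[
r\chi=n+(I/s-X)+\Phi+(r\chi-n-\Psi).
\]
The last term is non-negative and always $O(n)$. By Theorem~\ref{thm:colouring}, its second moment is $O(1)$ if $s=1$. If $s\ge2$, then its second moment is at most $n^{o(1)}$, while $\sigma^2\ge n^{2/r}$ by~\eqref{eq:s}. By Lemma~\ref{lem:Phi}, the sum of the last two terms therefore has variance $o(\sigma^2)$. Both conclusions now follow from Lemma~\ref{lem:main}.
\end{proof}

\section{Further Discussions}\label{sec:discussion}

Theorem~\ref{thm:clt} does not cover the values $b=(r-2)/(rj)$ with $1\le j\le r-2$. Near such a point, the copies of $K_{r-1}$ with $j+1$ isolated vertices define a sparse $(j+1)$-uniform hypergraph on the isolated vertices, and its matching number should contribute to the variance. We expect that $\chi$ is still asymptotically normal there, with variance of order $\lambda$.

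Our proof gives a very large value of $d_0$. For $r\ge3$, it would be interesting to find the least $d$ beyond which the matching number of $H_r(n,p)$ is determined, up to $o(n)$, by obstacles of bounded size. The proof is also far from algorithmic, since the procedure in Section~\ref{sec:comparison} has to decide whether various sets have perfect matchings. We do not know whether a matching of the size given by Corollary~\ref{cor:size} can be found in polynomial time.

\appendix

\section{Proof of Lemma~\ref{lem:regular}}

We use only~\eqref{eq:shadow}, so the argument covers both models. All implied constants depend only on $r$.

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Let $k=20r^2$, and suppose that $x$ and $y$ have more than $2rk$ common neighbours in $\Gamma$. We build a family of edges of $H$ in $k$ rounds, regarding $x$ and $y$ as seen from the start. In each round, choose a common neighbour $z$ that has not been seen, and add an edge $e$ containing $x$ and $z$. If $x$ is the only vertex of $e$ seen before, then also add an edge $f$ containing $y$ and $z$.

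An edge with $j\ge1$ previously seen vertices can be chosen in $O(n^{r-j})$ ways, and adds at least $\binom r2-\binom j2$ pairs to the shadow. It therefore multiplies the first moment bound by at most $n^{-(r-j)(j-1)/r+o(1)}$. In a round with one edge we have $2\le j\le r-1$. In a round with two edges, $f$ also adds the new pair $yz$, which gives a further factor of $q$. So each round contributes at most $n^{-1/r+o(1)}$, and such a pair $x,y$ exists with probability at most $n^{2-20r+o(1)}$. We may thus assume that any two vertices have $O(1)$ common neighbours. It follows that each pair lies in $O(1)$ edges, and that each edge shares a pair with $O(1)$ others.

The probability that a given vertex lies in $\ell$ edges that are otherwise disjoint is at most $d^\ell/\ell!$, which is $n^{-\omega(1)}$ for $\ell=\lceil(\log n)^{5/2}\rceil$. By the previous paragraph, all degrees in $H$ are then $O((\log n)^{5/2})$. This proves~$(i)$.

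For~$(ii)$, fix a set $A$ of size $t$, where $1\le t\le n/d^3$, and put $\ell=50rt$. By~\eqref{eq:links}, the probability that $H$ contains $\ell$ links between vertices of $A$ whose shadows are pairwise edge-disjoint is at most
\[
\frac{O(d^2t^2/n)^\ell}{\ell!}\le O\big(d^2t/n\big)^\ell\le(t/n)^{\ell/4},
\]
since $d\ge d_0$. Multiplying by $\binom nt\le(en/t)^t$ and summing over $t$ gives $O(n^{-10r})$. So we may assume that no set $A$ has such a family of links.

Each edge $e$ with two vertices in $A$ gives a link $(e,e)$, which shares a pair with $O(1)$ of the others. Hence there are $O(|A|)$ such edges. Each $z\in A^+\setminus A$ gives a link $(e,f)$ between two vertices of $A$, with $z\in e\cap f$. If it shares a pair with the link of $z'$, then $z'$ lies in an edge that shares a pair with $e$ or $f$, and there are $O(1)$ such vertices $z'$. Hence $|A^+|=O(|A|)$. Finally, if $|A|\le3n/d^4$, then $|A^+|\le n/d^3$, and applying the bound on edges to $A^+$ gives~$(ii)$.
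\end{proof}

\end{document}
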